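\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title[Fibering obstructions and solvably fibered links]
{Fibering obstructions from homology cylinders and solvably fibered links}
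\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K10, Secondary 57K31, 57Q10, 20F14}
\keywords{Homology cylinder, homologically fibered knot, Magnus matrix,
torsion, derived series, Novikov ring}

\begin{abstract}
Goda and Sakasai obtained two fibering obstructions for homologically fibered links, from the torsions and the Magnus matrices of homology cylinders with poly-torsion-free abelian coefficients. We determine exactly when they vanish. All the torsions are trivial if and only if the link exterior maps with degree one and perfect kernel to the exterior of a fibered link. For knots, this is also equivalent to the integrality of all the Magnus matrices. We identify the information in each single term of the derived series, and we extend the characterization to arbitrary links by using the leading coefficients of higher-order torsions. The method also proves a conjecture of Duan on homomorphisms of free groups.
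\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Alexander polynomial of a fibered knot is monic, and its degree is twice the genus. Goda and Sakasai \cite{gs} call a knot with these two properties {\it homologically fibered}, and they make a similar definition for links. Cutting the exterior of such a link along a minimal genus Seifert surface gives a homology cylinder $M$, which is a product exactly when the link is fibered.

To each poly-torsion-free abelian (PTFA) quotient $\Gamma$ of $\pi_1(M)$ one attaches a torsion $\tau^+_\Gamma(M)$ and a Magnus matrix $r_\Gamma(M)$. By \cite[Theorem 4.6]{gs}, if the link is fibered, then the torsion is trivial and the Magnus matrix has entries in $\Z\Gamma$. The purpose of this paper is to find the correct converse. The closest earlier results are the following.
\begin{itemize}
\item The torsion for $\Gamma=H_1(M)$ detects all the non-fibered homologically fibered knots with 12 crossings (Goda--Sakasai \cite{gs2}).
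\item The twisted Alexander polynomials of all finite quotients detect fiberedness (Friedl--Vidussi \cite{fv}). One step of the proof says that $M$ is a product if the two inclusions of the surface induce isomorphisms of prosolvable completions and $\pi_1(M)$ is residually finite solvable \cite[Theorem 1.8]{fv}.
\item The universal $L^2$-torsion, whose coefficient group is the whole fundamental group, detects product sutured manifolds, and its leading term detects fiberedness of link exteriors (Duan \cite{duan}).
\end{itemize}
In the last two results the coefficient systems see the whole group. Solvable quotients of a knot group need not do so, and our results make no residual assumption.

We call a link {\it solvably fibered} if its exterior maps to that of a fibered link by a map which is a meridian-preserving homeomorphism on the boundary and has perfect kernel on $\pi_1$. Our converse is Corollary \ref{cor:converse}: {\it a homologically fibered link has trivial $\tau_\Gamma^+(M)$ for all $\Gamma$ if and only if it is solvably fibered, and for a knot this holds if and only if every $r_\Gamma(M)$ is integral.} Here ``solvably fibered'' cannot be replaced by ``fibered''.

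In Section \ref{sec:cylinder} we prove finer statements for any homology cylinder. Let $\tau_k$ and $r_k$ be the invariants given by the $k$-th quotient of the rational derived series. Then $\tau_k$ is trivial exactly when the surface group and $\pi_1(M)$ agree modulo their $(k+1)$-st derived subgroups (Theorem \ref{thm:level}). Triviality of $\tau_k$ implies integrality of $r_k$, and for surfaces with connected boundary, integrality of $r_{k+2}$ implies triviality of $\tau_k$ (Theorem \ref{thm:magnus}). All the $\tau_k$ are trivial exactly when $\pi_1(M)$ retracts to the surface group with perfect kernel (Theorem \ref{thm:limit}). For surfaces with boundary, this theorem also says what becomes of \cite[Theorem 1.8]{fv} when its residual assumption is removed.

In Section \ref{sec:link} we drop the assumption that the link is homologically fibered. An arbitrary link is solvably fibered if and only if all its higher-order torsions, in the sense of Cochran \cite{cochran} and Friedl \cite{friedl}, are monic (Theorem \ref{thm:link}). The leading coefficient in the metabelian case was studied by Kitayama \cite{kitayama}. We also get a solvable version of Stallings' fibration theorem: a knot is solvably fibered if and only if every solvable quotient of its commutator subgroup is finitely generated.

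The main difficulty is to recover an inverse matrix over a group ring from noncommutative determinants over its solvable quotients. This is done in Section \ref{sec:algebra}. It builds on a construction of Okun and Schreve \cite{os}, which grew out of Kielak's work \cite{kielak}. A related detection theorem, for virtually residually torsion-free nilpotent groups, is due to Sikorav \cite{sikorav}.

The examples in Section \ref{sec:example} show that no finite level $k$ suffices and that the shift from $k+2$ to $k$ is optimal. Section \ref{sec:free} contains two applications to free groups.

\section{Homology cylinders and their invariants}\label{sec:prelim}

In this section, we fix notation and collect the facts that we quote. Matrices act on column vectors from the left, and twisted homology groups are right modules, as in \cite{gs}.

We write $G^{(k)}$ for the derived series of a group $G$. The rational derived series is given by $G_r^{(0)}=G$ and $G_r^{(k+1)}=\Ker(G_r^{(k)}\to H_1(G_r^{(k)};\Q))$. A group $\Gamma$ is PTFA if and only if $\Gamma_r^{(k)}=1$ for some $k$. This class is closed under subgroups and extensions. For such a group, $\Z\Gamma$ is an Ore domain, and we denote its skew field of fractions by $\K_\Gamma$. The Dieudonn\'e determinant identifies $K_1(\K_\Gamma)$ with the abelianization of $\K_\Gamma^\times$. A square matrix over $\Z\Gamma$ has {\it trivial torsion} if it is invertible over $\K_\Gamma$ and represents $1\in K_1(\K_\Gamma)/\pm\Gamma$.

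We use the following facts repeatedly.
\begin{itemize}
\item[(S)] (Strebel \cite[Section 1]{strebel}) Let $\Gamma\to\Lambda$ be an epimorphism of PTFA groups and $\Bbbk$ a field. A matrix over $\Bbbk\Gamma$ is injective if its image over $\Bbbk\Lambda$ is. In particular, the rank over $\K_\Gamma$ of a matrix over $\Z\Gamma$ is at least its rank over $\K_\Lambda$.
\item[(W)] (Wegner \cite{wegner}) The Whitehead group of a torsion-free solvable group vanishes. Hence, for PTFA $\Gamma$, a matrix invertible over $\Z\Gamma$ has trivial torsion.
\item[(I)] Let $H$ be a subgroup of a group $G$ and $x\in G$. If $x-1$ lies in the left (or right) ideal of $\Q G$ generated by $\{h-1\mid h\in H\}$, then $x\in H$. To see this, let $x-1$ act on the coset $H$.
\item[(M)] Let $G=\pi_1(X,p)$ and $\Phi=G/N$. There is an exact sequence
\[0\longrightarrow H_1(N)\longrightarrow H_1(X,p;\Z\Phi)\longrightarrow I_\Phi\longrightarrow0,\]
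where $I_\Phi$ is the augmentation ideal. The classes of loops define the Magnus embeddings
\[G/N^{(1)}\hookrightarrow H_1(X,p;\Z\Phi)\rtimes\Phi,\qquad G/N_r^{(1)}\hookrightarrow H_1(X,p;\Q\Phi)\rtimes\Phi.\]
A set of loops generates $G/N^{(1)}$ if and only if its classes generate the module $H_1(X,p;\Z\Phi)$. Indeed, both conditions say that the induced $\Phi$-cover of the bouquet of these loops is connected and carries $H_1(N)$.
\end{itemize}

Let $\Sigma=\Sigma_{g,n}$ be a compact connected oriented surface of genus $g$ with $n\ge1$ boundary components. Take $p\in\partial\Sigma$ and a basis $\gamma_1,\dots,\gamma_{2g+n-1}$ of $F=\pi_1(\Sigma,p)$. A {\it homology cylinder} over $\Sigma$ is a compact oriented 3-manifold $M$ whose boundary is the union of two copies $R_\pm=i_\pm(\Sigma)$ glued along $\partial\Sigma$, such that $i_\pm$ induce isomorphisms on homology.

Put $G=\pi_1(M,p)$. Up to simple homotopy, $M$ is obtained from $R_+$ by attaching equally many 1-cells and 2-cells (see the proof of \cite[Lemma 4.1]{gs}). So $C_*(M,R_+;\Z G)$ is given by one square matrix $J_M$, whose augmentation is invertible over $\Z$. By (S), $J_M$ is invertible over $\K_\Gamma$ for every PTFA quotient $\Gamma$ of $G$.

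\begin{definition}[\cite{gs}]
The {\it torsion} $\tau_\Gamma^+(M)\in K_1(\K_\Gamma)/\pm\Gamma$ is the class of $J_M$. The {\it Magnus matrix} $r_\Gamma(M)=(r_{ij})$ is defined by
\begin{equation}\label{eq:magnus}
[i_-(\gamma_j)]=\sum_i[i_+(\gamma_i)]\,r_{ij}\quad\text{in }H_1(M,p;\K_\Gamma).
\end{equation}
We call it {\it integral} if all the $r_{ij}$ lie in $\Z\Gamma$. For $\Gamma=G_k:=G/G_r^{(k)}$ we write $\tau_k(M)$ and $r_k(M)$.
\end{definition}

The same definitions apply to any homomorphism from $G$ to a PTFA group, and the resulting invariants are induced from those of its image.

\section{Invertibility of matrices over group rings}\label{sec:algebra}

In this section, we give conditions under which a determinant detects invertibility. For a group $\Gamma=\Phi\rtimes\langle t\rangle$ with $\langle t\rangle\cong\Z$, the group ring is a skew Laurent polynomial ring $\Z\Phi[t^{\pm1}]$. It lies in the two Novikov rings $\Z\Phi((t))$ and $\Z\Phi((t^{-1}))$ of skew Laurent series. If $\Phi$ is PTFA, then $\K_\Gamma\subset\K_\Phi((t))$.

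\begin{definition}
(1) An element of $K_1(\K_\Gamma)/\pm\Gamma$ is {\it monic} if it is represented by some $x\in\K_\Gamma^\times$ whose lowest term in $\K_\Phi((t))$ belongs to $\pm\Gamma$. A square matrix is {\it monic} if it is invertible over $\K_\Gamma$ and its class is monic.

(2) A group is {\it RFRS} if it is finitely generated and each non-trivial element survives in a virtually abelian PTFA quotient.
\end{definition}

For finitely generated groups, (2) agrees with Agol's condition of the same name (see \cite{os}), but we use only the definition just given. The goal of this section is the following.

\begin{theorem}\label{thm:det}
Let $\Phi$ be a group which is PTFA and RFRS.
\begin{itemize}
\item[$(1)$] Let $J$ be a square matrix over $\Z\Gamma$, where $\Gamma=\Phi\rtimes\langle t\rangle$. Suppose that $J$ is monic, or that its image is monic for every quotient $\Lambda\rtimes\langle t\rangle$ in which $\Lambda$ is a virtually abelian PTFA quotient of $\Phi$. Then $J$ is invertible over $\Z\Phi((t))$.
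\item[$(2)$] Let $J$ be a square matrix over $\Z\Phi$. Suppose that $J$ has trivial torsion, or that its image has trivial torsion for every virtually abelian PTFA quotient of $\Phi$. Then $J$ is invertible over $\Z\Phi$.
\end{itemize}
\end{theorem}

\begin{remark}
The RFRS condition cannot be omitted. For the PTFA group $\langle a,h\mid aha^{-1}=h^2\rangle$, the non-unit $1+h$ equals the commutator $a(1-h)a^{-1}(1-h)^{-1}$.
\end{remark}

We first recall some linear algebra. Let $\E[t]$ be a skew polynomial ring over a skew field $\E$. The lowest and highest exponents extend to homomorphisms $\ord$ and $\deg$ from $K_1$ of its field of fractions to $\Z$. Let $J$ be an $s\times s$ matrix over $\E[t]$ with entries of degree at most $d$, invertible over the field of fractions. Triangularizing over $\E[t]$, and diagonalizing $J$ over $\E[[t]]$ and $Jt^{-d}$ over $\E[[t^{-1}]]$, we obtain
\begin{equation}\label{eq:ord}
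0\le\ord J\le\deg J\le sd,\qquad \ord J=\max_l\,\dim_\E\Coker(J\bmod t^l).
\end{equation}
Moreover, $t^{\ord J}J^{-1}$ has entries in $\E[[t]]$.

\begin{lemma}\label{lem:va}
If $\Phi$ is a finitely generated virtually abelian PTFA group, then every monic matrix $J$ over $\Z\Gamma=\Z\Phi[t^{\pm1}]$ is invertible over $\Z\Phi((t))$.
\end{lemma}

\begin{proof}
Take a characteristic free abelian subgroup $\Phi_0$ of finite index in $\Phi$. Then $A=\Z\Phi_0$ is a commutative unique factorization domain. Let $\E$ be its field of fractions, and let $\Omega:\E^\times\to\Z$ count prime factors with multiplicity. Since $\Omega$ is invariant under conjugation by $t$, applying it to the lowest coefficient gives a homomorphism $\E((t))^\times\to\Z$. We obtain $\Omega:K_1(\E((t)))\to\Z$.

Coset representatives of $\Phi_0$ in $\Phi$ form a right basis of $\K_\Phi((t))$ over $\E((t))$, and of $\Z\Phi((t))$ over $A((t))$. Let $\res$ denote the matrix of left multiplication in this basis. It sends $\pm\Gamma$ to monomial matrices with entries in $\pm\Phi_0\langle t\rangle$, and $1+(\text{higher terms})$ to $I+(\text{higher terms})$. So the homomorphism $\Omega\circ\res$ on $K_1(\K_\Gamma)$ kills the monic elements, and $B=\res J$ satisfies $\Omega(B)=0$. It suffices to show that $B^{-1}$ has entries in $A((t))$.

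Adjoin a central variable $X$, and let $A'$ be the localization of $A[X]$ at the primitive polynomials. Each element of $A'$ is a unit times an element of $A$, and $a+bX$ is a unit if $a,b\in A$ are coprime. Hence $A'$ is a principal ideal domain with the same primes as $A$, and $A'\cap\E=A$. Counting its primes extends $\Omega$ to $K_1(\E(X)((t)))$.

We now multiply $B$ on the right by matrices in $GL(A')$ and by diagonal matrices of powers of $t$. This changes neither $\Omega(B)$ nor invertibility over $A'((t))$. First arrange that $B$ has entries in $A'[t]$. If the constant term $B_0$ is singular, we can make its first column zero and then divide the first column of $B$ by $t$. This lowers $\ord B$ by one, so by \eqref{eq:ord} we eventually reach a non-singular $B_0$. Then $\Omega(\det B_0)=\Omega(B)=0$. Thus $B_0\in GL(A')$ and $B$ is invertible over $A'((t))$. The coefficients of the inverse of the original $B$ therefore lie in $A'\cap\E=A$.
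\end{proof}

By a {\it chain} in a group $\Pi$ we mean a sequence of normal subgroups $\Pi=N_0\supset N_1\supset\cdots$ with trivial intersection such that each $N_i/N_{i+1}$ is torsion-free abelian. The groups $\Pi_j=\Pi/N_j$ are then PTFA.

\begin{lemma}\label{lem:rfrs}
Let $\Phi$ be RFRS.
\begin{itemize}
\item[$(1)$] $\Phi$ has a chain of characteristic subgroups $N_j$ with each $\Phi/N_j$ virtually abelian.
\item[$(2)$] Every finitely generated subgroup of $(\Q\Phi)^m\rtimes\Phi$ is RFRS.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Put $V_0=\Phi$. For $j\ge1$, let $V_j$ be the intersection of the kernels of all homomorphisms to PTFA groups having an abelian subgroup of index at most $j$. Since $\Phi$ has finitely many subgroups of index at most $j$, the group $\Phi/V_j$ is virtually abelian. It is residually PTFA and has finite Hirsch length, so it is PTFA. Now refine the sequence $(V_j)$ by the rational derived series of the groups $V_j/V_{j+1}$.

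(2) After clearing denominators, the subgroup lies in $(\Z\Phi)^m\rtimes\Phi$. A non-trivial element of this group survives in some $(\Z S)^m\rtimes\Lambda$, where $\Lambda$ is a virtually abelian PTFA quotient of $\Phi$ and $S$ is a finite quotient of $\Lambda$. The latter semidirect product is virtually abelian and PTFA.
\end{proof}

Fix a non-principal ultrafilter on the natural numbers; ``almost all $j$'' refers to it. Given a chain in $\Pi$, the ultraproduct $\U$ of the skew fields $\K_{\Pi_j}$ is a skew field containing $\Q\Pi$. Let $\D$ be the skew subfield generated by $\Pi$. The next proposition lets us pass to the intersection of a chain.

\begin{proposition}\label{prop:key}
Let $\Bbbk=\Z$ or $\Q$. If $x\in\D$ is represented by a sequence of elements $x_j\in\Bbbk\Pi_j$, then $x\in\Bbbk\Pi$.
\end{proposition}

\begin{proof}
The rings $\D_{i,m}$ below and Step 1 follow Okun--Schreve \cite{os}. We include the argument for completeness.

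Let $\U_i\subset\U$ be the ultraproduct of the $\K_{N_i/N_j}$ $(j\ge i)$, and $\D_i\subset\U_i$ the skew field generated by $N_i$. Both are invariant under conjugation by $\Pi$. Choose representatives in $N_i$ for the elements of $H_i=N_i/N_{i+1}$, with $1$ representing the identity. They are linearly independent over $\U_{i+1}$, so they span crossed products $\D_{i+1}*H_i\subset\U_{i+1}*H_i$. The first is an Ore domain with field of fractions $\D_i$.

For each invariant total order on $H_i$, an element $x\in\D_i$ therefore has a Malcev--Neumann expansion. This is a series over a well-ordered subset of $H_i$ with coefficients in $\D_{i+1}$. If $x=a^{-1}b\neq0$ with $a,b\in\D_{i+1}*H_i$, its leading term is the quotient of a term of $b$ by a term of $a$. Hence only finitely many leading coefficients of $x$ occur as the order varies.

For $m\ge i$, define $\D_{i,m}\subset\D_i$ by descending induction on $i$. Put $\D_{m,m}=\Q N_m$. For $i<m$, let $\D_{i,m}$ consist of the elements whose coefficients, for every order on $H_i$, lie in $\D_{i+1,m}$. Conjugation by $\Pi$ permutes the orders. It follows inductively that $\D_{i,m}$ is a $\Pi$-invariant subring containing $\Q N_i$, and that $\D_{i+1,m}\subset\D_{i,m}\subset\D_{i,m+1}$. The geometric series shows:
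\begin{itemize}
\item[$(*)$] if $i<m$ and all the leading coefficients of a non-zero $x\in\D_{i,m}$ are units of $\D_{i+1,m}$, then $x$ is a unit of $\D_{i,m}$.
\end{itemize}

{\it Step 1. Every non-zero $x\in\D_{i,m}$ is a unit of $\D_{i,m'}$ for some $m'\ge m$.}

For $i=m$ we use induction on the size of the support of $x\in\Q N_m$, for all $m$ at once. A single term is a unit. Otherwise, multiply by a group element so that the support contains $1$, and take the largest $l$ such that the support lies in $N_l$. The coefficients of $x\in\D_l$ lie in $\Q N_{l+1}$ and have smaller supports. By $(*)$, $x$ is a unit of $\D_{l,m'}\subset\D_{m,m'}$ for large $m'$. The case $i<m$ follows by descending induction on $i$, from $(*)$ and the finiteness of the set of leading coefficients.

Thus $\bigcup_m\D_{0,m}$ is a skew field, and so it equals $\D$. It remains to prove the following.

{\it Step 2. If $x\in\D_{i,m}$ is represented by elements $x_j\in\Bbbk[N_i/N_j]$, then $x\in\Bbbk N_i$.}

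For $i=m$ this holds because the support of $x\in\Q N_m$ injects into $\Pi_j$ for large $j$. Let $i<m$ and $x\ne0$, and assume the statement for $i+1$. Write $ax=b$ with non-zero $a,b\in\D_{i+1}*H_i$. For almost all $j$ we have
\[a_jx_j=b_j\quad\text{in }\K_{N_{i+1}/N_j}*H_i,\]
where $a_j,b_j$ have the same supports in $H_i$ as $a,b$. These supports generate a subgroup $H\cong\Z^r$. Since the crossed product is a domain, decomposing $x_j$ along the cosets of $H$ shows that $x_j$ is supported in $H$. The Newton polytope of $b_j$ is the Minkowski sum of those of $a_j$ and $x_j$. Hence one finite set $S\subset H$ contains the support of $x_j$ for almost all $j$.

It follows that $x=\sum_{s\in S}c_ss$, where each $c_s\in\U_{i+1}$ is represented by elements of $\Bbbk[N_{i+1}/N_j]$. This finite sum solves $ax=b$ in the Malcev--Neumann skew field over $\U_{i+1}$, so it is the expansion of $x$. Therefore $c_s\in\D_{i+1,m}$, and the inductive hypothesis gives $c_s\in\Bbbk N_{i+1}$.
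\end{proof}

\begin{corollary}\label{cor:lift}
Let $(N_j)$ be a chain in $\Pi$.
\begin{itemize}
\item[$(1)$] For $\Bbbk=\Z$ or $\Q$, a square matrix over $\Bbbk\Pi$ which is invertible over every $\Bbbk\Pi_j$ is invertible over $\Bbbk\Pi$.
\item[$(2)$] Suppose that the $N_j$ are normal in $\Pi\rtimes\langle t\rangle$. A square matrix over $\Z\Pi[t^{\pm1}]$ which is invertible over every $\Z\Pi_j((t))$ is invertible over $\Z\Pi((t))$.
\end{itemize}
\end{corollary}

\begin{proof}
(1) The matrix is invertible over $\U$, hence over the skew subfield $\D$. Apply Proposition \ref{prop:key} to the entries of the inverse.

(2) By \eqref{eq:ord}, the orders of the poles of the inverses are bounded independently of $j$. Taking the ultraproduct coefficient by coefficient gives an inverse over $\U((t))$. Its entries lie in the skew subfield $\D((t))$, and we apply Proposition \ref{prop:key} to each coefficient.
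\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:det}$]
(1) Take a chain $(N_j)$ in $\Phi$ as in Lemma \ref{lem:rfrs} (1). Under either assumption, $J$ is monic over $\Gamma/N_j$ for almost all $j$. This is clear for the second. For the first, note that the embedding of the Ore domain $\Z\Gamma$ into the ultraproduct of the $\K_{\Gamma/N_j}$ extends to $\K_\Gamma$. After stabilization, $J$ is a product of finitely many elementary matrices and $\mathrm{diag}(ba^{-1},1,\dots,1)$. Here $a,b\in\Z\Gamma$, and the lowest term of $b$ is an element of $\pm\Gamma$ times that of $a$. For almost all $j$, this factorization holds over $\K_{\Gamma/N_j}$ and the lowest term of $a$ has non-zero image, as required.

By Lemma \ref{lem:va}, $J$ is invertible over $\Z[\Phi/N_j]((t))$ for infinitely many $j$, hence for all $j$. Now use Corollary \ref{cor:lift} (2).

(2) Apply (1) to $\Phi\times\langle t\rangle$ and take the constant term of the inverse.
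\end{proof}

We also need a consequence of the monotonicity of degrees, an idea due to Harvey \cite{harvey} and Friedl \cite{friedl}. Here $\Gamma$ need not be RFRS.

\begin{lemma}\label{lem:mono}
Let $\Gamma\to\Lambda$ be an epimorphism of PTFA groups, with $\Lambda$ finitely generated and virtually abelian. If a matrix $J$ over $\Z\Gamma$ has trivial torsion and is invertible over $\K_\Lambda$, then it is invertible over $\Q\Lambda$.
\end{lemma}

\begin{proof}
Restriction to a normal subgroup of finite index, as in Lemma \ref{lem:va}, preserves trivial torsion. So we may assume that $\Lambda$ is free abelian. An epimorphism $\Lambda\to\Z$ makes both group rings Laurent polynomial rings in $t$. Multiply $J$ by a power of $t$ to make it polynomial. The map $J\bmod t^l$ is given by a matrix over $\Z[\Ker(\Gamma\to\Z)]$, whose rank cannot increase on passing to $\Lambda$, by (S). Thus \eqref{eq:ord} gives $\ord_\Lambda J\ge\ord_\Gamma J$. Exchanging $t$ and $t^{-1}$ gives $\deg_\Lambda J\le\deg_\Gamma J$. Trivial torsion implies $\ord_\Gamma J=\deg_\Gamma J$. Hence $\det J\in\Z\Lambda$ has width zero in every direction, and it is a non-zero integer times a monomial.
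\end{proof}

\section{Vanishing of the invariants of homology cylinders}\label{sec:cylinder}

In this section, $M$ is a homology cylinder over $\Sigma_{g,n}$, and we use the notation of Section \ref{sec:prelim}. We begin with a single torsion.

\begin{theorem}\label{thm:level}
For each $k\ge0$, the following are equivalent.
\begin{itemize}
\item[(a)] $\tau_k(M)$ is trivial.
\item[(b)] $H_*(M,R_+;\Z G_k)=0$, that is, $J_M$ is invertible over $\Z G_k$.
\item[(c)] $i_+$ induces an isomorphism $F/F^{(k+1)}\to G/G^{(k+1)}$.
\end{itemize}
If they hold, then $G_r^{(l)}=G^{(l)}$ for $l\le k+1$.
\end{theorem}

\begin{proof}
Assume (a). We show by induction that $G_l$ is RFRS for $l\le k$. The group $G_0$ is trivial. Suppose that $l<k$ and $G_l$ is RFRS. By Lemma \ref{lem:mono}, $J_M$ is invertible over $\Q\Lambda$ for each virtually abelian PTFA quotient $\Lambda$ of $G_l$. By Lemma \ref{lem:rfrs} (1) and Corollary \ref{cor:lift} (1), it is invertible over $\Q G_l$. So $H_1(M,p;\Q G_l)\cong(\Q G_l)^{2g+n-1}$, and $G_{l+1}$ is RFRS by (M) and Lemma \ref{lem:rfrs} (2). Now Theorem \ref{thm:det} (2) applies to $G_k$ and gives (b). Conversely, (b) implies (a) by (W).

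Assume (b). Suppose that $l\le k$, that $G^{(l)}=G_r^{(l)}$, and that $i_+$ induces $F/F^{(l)}\cong G_l$; this holds for $l=0$. Since $J_M$ is invertible over $\Z G_l$, we have $H_1(F^{(l)})\cong H_1(G^{(l)})$, and this group is torsion-free. So the same statements hold for $l+1$. This proves (c) and the last assertion.

Finally, (c) implies that $G^{(l)}/G^{(l+1)}$ is torsion-free for $l\le k$, so $G_k=G/G^{(k)}$. By (M), $J_M$ is surjective over $\Z G_k$. It is also injective, and (b) follows.
\end{proof}

Next we compare the two obstructions.

\begin{theorem}\label{thm:magnus}
\begin{itemize}
\item[$(1)$] If $\tau_k(M)$ is trivial, then $r_k(M)$ is integral.
\item[$(2)$] If $n=1$ and $r_{k+2}(M)$ is integral, then $\tau_k(M)$ is trivial.
\end{itemize}
\end{theorem}

\begin{proof}
(1) By Theorem \ref{thm:level}, the classes $[i_+(\gamma_i)]$ form a basis of $H_1(M,p;\Z G_k)$.

(2) The boundary map to $H_0(p;\K_{G_{k+2}})$ sends the class of a loop $x$ to $x^{-1}-1$. Applying it to \eqref{eq:magnus} and using (I), we see that the image of $i_-(F)$ in $G_{k+2}$ is contained in that of $i_+(F)$.

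We now take coefficients in $\mathcal R=\Q G_{k+1}$. The class of a loop in $H_1(M,p;\mathcal R)$ depends only on its image in $G_{k+2}$. Hence $H_1(R_-,p;\mathcal R)\to H_1(M,R_+;\mathcal R)$ is zero. Since $\partial\Sigma$ is connected, $H_1(R_-,p;\mathcal R)$ maps onto $H_1(R_-,\partial R_-;\mathcal R)\cong H_1(\partial M,R_+;\mathcal R)$. The exact sequence of the triple $(M,\partial M,R_+)$ then shows that
\[H_2(M,\partial M;\mathcal R)\longrightarrow H_1(\partial M,R_+;\mathcal R)\]
is onto. By Poincar\'e duality, so is $H^1(M;\mathcal R)\to H^1(R_-;\mathcal R)$.

Consequently there are crossed homomorphisms $d_j:G\to\mathcal R$ with $d_j(i_-(\gamma_i))=\delta_{ij}$. The crossed homomorphism
\[x\longmapsto(x-1)-\sum_jd_j(x)\,(i_-(\gamma_j)-1)\in\mathcal R\]
vanishes on $i_-(F)$. Crossed homomorphisms with this property form the group $H^1(M,R_-;\mathcal R)\cong H_2(M,R_+;\mathcal R)$, which is zero because $J_M$ is injective. By (I), $i_-(F)$ maps onto $G_{k+1}$. Hence so does $i_+(F)$.

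It follows that the preimage of $R_+$ in the $G_k$-cover of $M$ is connected and carries the rational first homology. So $J_M$ is invertible over $\Q G_k$. Let $c$ be the least positive integer such that $cJ_M^{-1}$ has entries in $\Z G_k$. If a prime $q$ divided $c$, then $J_M$ would not be injective over $\mathbb F_qG_k$. This contradicts (S), as the augmentation of $J_M$ is invertible over $\Z$. Thus $c=1$, and Theorem \ref{thm:level} completes the proof.
\end{proof}

We now consider all the levels together.

\begin{theorem}\label{thm:limit}
The following are equivalent.
\begin{itemize}
\item[$(1)$] $\tau_\Gamma^+(M)$ is trivial for every PTFA quotient $\Gamma$ of $G$.
\item[$(2)$] $\tau_\Gamma^+(M)$ is trivial for every virtually abelian PTFA quotient $\Gamma$ of $G$.
\item[$(3)$] $i_+(F)$ maps onto every finite solvable quotient of $G$.
\item[$(4)$] $i_+:F\to G$ has a left inverse whose kernel is perfect.
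\end{itemize}
If $n=1$, they are also equivalent to:
\begin{itemize}
\item[$(5)$] $r_\Gamma(M)$ is integral for every PTFA quotient $\Gamma$ of $G$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (4). A perfect subgroup dies in every solvable quotient. Hence (3) holds, and so does Theorem \ref{thm:level} (c) for all $k$. Then $J_M$ is invertible over $\Z\Gamma$ for every PTFA quotient $\Gamma$, which gives (1) and (5). If $n=1$, then (5) gives the same invertibility by Theorems \ref{thm:magnus} and \ref{thm:level}, and hence (1). Clearly (1) implies (2).

Assume (3), and let $S=G/N$ be finite and solvable. Applying (3) to $G/N^{(1)}N^q$ for all primes $q$, we see that $i_+(F)$ maps onto $G/N^{(1)}$. So $J_M$ is surjective over $\Z S$. For a virtually abelian PTFA quotient $\Gamma$, the finitely generated $\Z\Gamma$-module $\Coker J_M$ therefore has no non-zero finite quotient. Since simple $\Z\Gamma$-modules are finite \cite{hall}, it is zero, and (2) follows from (W).

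Assume (2). If $G_k$ is RFRS, then $J_M$ is invertible over $\Z G_k$ by Theorem \ref{thm:det} (2), and $G_{k+1}$ is RFRS by (M) and Lemma \ref{lem:rfrs} (2). Hence the conditions of Theorem \ref{thm:level} hold for all $k$. Put $P=\bigcap_kG^{(k)}$ and $\Pi=G/P$. The derived series of $\Pi$ is a chain, so Corollary \ref{cor:lift} (1) gives
\[H_*(M,R_+;\Z\Pi)=0.\]
The preimage of $R_+$ in the $\Pi$-cover of $M$ is thus connected, which means that $F\to\Pi$ is onto. This map is also injective, because $\bigcap_kF^{(k)}=1$. So the preimage is the universal cover of $R_+$, and $H_1(P)=0$. This proves (4).
\end{proof}

\section{Solvably fibered links and torsions of link exteriors}\label{sec:link}

In this section, $L$ is an arbitrary oriented link in $S^3$, with exterior $E=E(L)$ and group $\pi$. Let $\phi:\pi\to\Z$ send every oriented meridian to $1$. Put $N=\Ker\phi$, and let $E_\infty$ be the corresponding cover.

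\begin{definition}
The link $L$ is {\it solvably fibered} if there are a fibered link $L'$ in $S^3$ and a map $f:E(L)\to E(L')$ such that:
\begin{itemize}
\item[(i)] $f$ restricts to a homeomorphism of the boundaries taking oriented meridians to oriented meridians; and
\item[(ii)] $f$ induces an epimorphism of fundamental groups with perfect kernel.
\end{itemize}
\end{definition}

Fix a meridian $\mu$. A quotient $\Gamma$ of $\pi$ through which $\phi$ factors has the form $\Phi\rtimes\langle t\rangle$, where $\Phi$ is the image of $N$ and $t$ is that of $\mu$. We call such a quotient {\it admissible} if it is PTFA. As $\chi(E)=0$, the complex $C_*(E,\mu;\Z\pi)$ is given, up to simple homotopy, by a square matrix $J_L$ from degree 2 to degree 1. For admissible $\Gamma$, the torsion $\tau_\Gamma(E)$ of $C_*(E;\K_\Gamma)$ is defined exactly when $J_L$ is invertible over $\K_\Gamma$, and then it equals $J_L\cdot(1-t)^{-1}$. Thus $\tau_\Gamma(E)$ is defined and monic if and only if $J_L$ is monic over $\Gamma$.

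\begin{theorem}\label{thm:link}
For any oriented link $L$, the following are equivalent.
\begin{itemize}
\item[$(1)$] $\tau_\Gamma(E)$ is defined and monic for every admissible $\Gamma$.
\item[$(2)$] The same holds for every polycyclic admissible $\Gamma$.
\item[$(3)$] The same holds for $\Gamma=\pi/N_r^{(k)}$, for every $k\ge0$.
\item[$(4)$] $N/N^{(k)}$ is finitely generated for every $k$.
\item[$(5)$] $L$ is solvably fibered.
\end{itemize}
\end{theorem}

We prepare two lemmas. The first is a form of the Novikov ring criterion for finite domination (see Ranicki \cite{ranicki}). For a quotient $\Gamma=\Phi\rtimes\langle t\rangle$ as above, not necessarily PTFA, put
\[\A_\Phi=H_1(E,\mu;\Z\Gamma)=\Coker J_L.\]
As a $\Z\Phi$-module this is $H_1(E_\infty,p;\Z\Phi)$, since $\mu$ lifts to a line in $E_\infty$.

\begin{lemma}\label{lem:novikov}
If $J_L$ is invertible over $\Z\Phi((t))$, then $\A_\Phi$ is finitely generated and projective over $\Z\Phi$. Conversely, if $\Phi$ is PTFA and $\A_\Phi$ is finitely generated over $\Z\Phi$, then $J_L$ is invertible over $\Z\Phi((t))$.
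\end{lemma}

\begin{proof}
The complexes of $\mu$ and of $\partial E$ are contractible over both Novikov rings. So the assumption makes $C_*(E,\partial E)$ contractible over $\Z\Phi((t))$. The involution of $\Z\Gamma$ exchanges the two Novikov rings. By Poincar\'e duality, $C_*(E)$ is contractible over $\Z\Phi((t^{-1}))$, and $J=J_L$ is invertible over this ring too.

Denote the inverses over $\Z\Phi((t))$ and $\Z\Phi((t^{-1}))$ by $B_+$ and $B_-$. For a vector $v$ over $\Z\Gamma$, put
\[\sigma(v)=(B_+v)_{<0}+(B_-v)_{\ge0},\]
where the subscripts indicate truncation by the exponent of $t$. This is a $\Z\Phi$-linear left inverse of $J$, so $\A_\Phi$ is projective. Moreover,
\[v-J\sigma(v)=J(B_+v-B_-v)_{\ge0}=J(B_-v-B_+v)_{<0}.\]
If the exponents in $J$ lie in $[-d,d]$, then so do those in $v-J\sigma(v)$. Hence $\A_\Phi$ is finitely generated.

Conversely, let $e$ be a finite row of generators of $\A_\Phi$ over $\Z\Phi$. Then $et^{-1}=eC$ for a matrix $C$ over $\Z\Phi$, so $e(I-Ct)=0$. As $I-Ct$ is invertible over $\Z\Phi((t))$, the matrix $J$ is surjective over that ring. The ring lies in a skew field, so $J$ is invertible.
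\end{proof}

\begin{lemma}\label{lem:realize}
Let $P\subset N$ be a normal subgroup of $\pi$. If $\Phi=N/P$ is free of finite rank and the cover of $E$ corresponding to $P$ is acyclic, then $L$ is solvably fibered.
\end{lemma}

\begin{proof}
If $\Phi=1$, then $N$ is perfect and $L$ is a knot, and we use the standard map to the exterior of the trivial knot. Suppose that $\Phi\neq1$, and put $\Pi=\pi/P=\Phi\rtimes\langle t\rangle$.

By acyclicity, $E$ and $\Pi$ have the same cohomology with coefficients in any $\Z\Pi$-module. The group $\Pi$ has one end, so $H_2(E,\partial E;\Z\Pi)\cong H^1(\Pi;\Z\Pi)=0$. Hence $H_1(\partial E;\Z\Pi)=0$, and the group $T_i$ of each boundary torus injects into $\Pi$. Write $T_i=\langle\mu_i,\ell_i\rangle$, where $\mu_i$ is a meridian and $\ell_i$ is an oriented boundary curve of a Seifert surface. Then $T_i\cap\Phi=\langle\ell_i\rangle$ and $\Phi T_i=\Pi$.

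The group pair $(\Phi,\{\langle\ell_i\rangle\})$ has a finite classifying pair. So its cohomology with coefficients in $\Z\Pi$ is a direct sum of copies of its cohomology with coefficients in $\Z\Phi$, and $t$ shifts the summands. The Wang sequence and Poincar\'e duality give
\[H^q(\Phi,\{\langle\ell_i\rangle\};\Z\Phi)\cong H^{q+1}(\Pi,\{T_i\};\Z\Pi)\cong H^{q+1}(E,\partial E;\Z\Pi)\cong H_{2-q}(E;\Z\Pi).\]
This is $\Z$ for $q=2$ and zero otherwise. By Bieri--Eckmann \cite[Section 6]{be}, $(\Phi,\{\langle\ell_i\rangle\})$ is a Poincar\'e duality pair of dimension two. By Eckmann--M\"uller \cite{em}, every such pair consists of the fundamental group of a compact surface $\Sigma'$ and its boundary subgroups. Since $\sum_i\ell_i=0$ in $H_1(\Phi)$, the surface $\Sigma'$ has an orientation for which the $\ell_i$ are the oriented boundary curves.

Conjugation by $t$ preserves the conjugacy class of each $\ell_i$ in $\Phi$, because $\mu_i\in\Phi t$ commutes with $\ell_i$. By the Dehn--Nielsen--Baer theorem, it is realized by a homeomorphism of $\Sigma'$ preserving each oriented boundary curve. The mapping torus $E'$ has fundamental group $\Pi$. The centralizer of $\ell_i$ in $\Phi$ is $\langle\ell_i\rangle$. Hence its centralizer in $\Pi$ is $T_i$, and for the same reason this is the group of the $i$-th boundary torus of $E'$. As $E'$ is aspherical, $\pi\to\Pi$ is induced by a map $E\to E'$ which is a homeomorphism on the boundary.

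Fill $E'$ along the curves $\mu_i$. They normally generate $\Pi$, so the result is $S^3$ by the Poincar\'e conjecture, proved by Perelman. Each $\mu_i$ meets the fiber once. Thus the cores of the filling form a fibered link $L'$ with exterior $E'$. Finally, $P$ is perfect by acyclicity.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:link}$]
Put $N_k=N_r^{(k)}$ and $\Phi_k=N/N_k$. Clearly (1) implies (2) and (3). We first show that each of (2), (3) and (4) implies that
\begin{equation}\label{eq:star}
J_L\text{ is invertible over }\Z\Phi_k((t))\text{ for every }k.
\end{equation}

Under (4), the group $N/[N_k,N_k]$ is finitely generated. By (M), $\A_{\Phi_k}$ is finitely generated, and Lemma \ref{lem:novikov} gives \eqref{eq:star}.

Under (2) or (3), we prove at the same time that $\Phi_k$ is RFRS, starting from $\Phi_0=1$. If $\Phi_k$ is RFRS, Theorem \ref{thm:det} (1) gives the invertibility at level $k$. So $\A_{\Phi_k}$ is finitely generated and projective. Its submodule $H_1(N_k)$ is torsion-free, whence $N_{k+1}=[N_k,N_k]$. By (M), $\Phi_{k+1}$ is finitely generated and embeds into $(\Z\Phi_k)^m\rtimes\Phi_k$ for some $m$. It is RFRS by Lemma \ref{lem:rfrs} (2).

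Next we deduce (5) from \eqref{eq:star}. Put $P=\bigcap_kN_k$ and $\Phi=N/P$. By Corollary \ref{cor:lift} (2), $J_L$ is invertible over $\Z\Phi((t))$, so $\A_\Phi$ is finitely generated and projective. Being projective, it embeds into
\[\prod_k\A_\Phi\otimes_{\Z\Phi}\Z\Phi_k=\prod_k\A_{\Phi_k}.\]
The submodule $H_1(P)$ maps to zero in each factor, because $P\subset N_{k+1}$ and $\A_{\Phi_k}$ has no $\Z$-torsion. Hence $H_1(P)=0$, and (M) gives $I_\Phi\cong\A_\Phi$. So $\Phi$ is finitely generated and has cohomological dimension at most one. It is free by Stallings' theorem \cite{stallings}. Since $J_L$ is injective over $\Z[\pi/P]$, we also have $H_2(E;\Z[\pi/P])=0$. Thus the cover corresponding to $P$ is acyclic, and Lemma \ref{lem:realize} gives (5).

Finally assume (5). The kernel of $f_*$ is perfect, and the quotient of $N$ by it is free of finite rank. This gives (4) and identifies the kernel with the group $P$ above. We have just seen that the corresponding cover is acyclic. So $f$ is a chain equivalence over $\Z[\pi/P]$, and hence over $\Z\Gamma$ for every admissible $\Gamma$. By (W), $\tau_\Gamma(E)=\tau_\Gamma(E(L'))$. For the fibered link $L'$ we may take $J_{L'}=I-tC$ with $C$ a matrix over the group ring of the fiber. This is monic, and (1) follows.
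\end{proof}

We can now state the converse of \cite[Theorem 4.6]{gs}.

\begin{corollary}\label{cor:converse}
Let $L$ be a homologically fibered link, and let $M$ be the homology cylinder given by any minimal genus connected Seifert surface $R$. Then $\tau_\Gamma^+(M)$ is trivial for every PTFA quotient $\Gamma$ of $\pi_1(M)$ if and only if $L$ is solvably fibered. If $L$ is a knot, this holds if and only if $r_\Gamma(M)$ is integral for every such $\Gamma$.
\end{corollary}

\begin{proof}
For an admissible quotient $\Gamma=\Phi\rtimes\langle t\rangle$ of $\pi$, we have the factorization
\[\tau_\Gamma(E)=\tau_\Gamma^+(M)\cdot(I-t\,r_\Gamma(M))\cdot(1-t)^{-1}\]
of \cite[Theorem 5.4]{gs}, in which $r_\Gamma(M)$ has entries in $\K_\Phi$. If the torsions of $M$ are trivial, this is monic, and Theorem \ref{thm:link} applies.

Conversely, let $L$ be solvably fibered, let $\Sigma'$ be the fiber of $L'$, and put $\Phi=\pi_1(\Sigma')$. For each lift of $R$ to $E_\infty$, the map $R\to E_\infty\to\Sigma'$ induced by $f$ has degree $\pm1$, as we see on the boundary. So it is onto on $\pi_1$. Since $H_1(R)\cong H_1(E_\infty)\cong H_1(\Phi)$, the two free groups have the same rank, and the map is an isomorphism on $\pi_1$.

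Regard $M$ as the part of $E_\infty$ between consecutive lifts $R_\pm$. The $\Phi$-cover of $E_\infty$ is acyclic, so $H_*(E_\infty,R_\pm;\Z\Phi)=0$. Each of these groups is the direct sum of the relative groups of the two sides of the surface. For the side $W$ of $R_+$ containing $M$, we get $H_*(W,R_+;\Z\Phi)=0$ and, by excision, $H_*(W,M;\Z\Phi)=0$. Hence $H_*(M,R_+;\Z\Phi)=0$, and the kernel of $\pi_1(M)\to\Phi\cong F$ is perfect. The remaining assertions follow from Theorem \ref{thm:limit}.
\end{proof}

\begin{remark}
If $\pi$ has no non-trivial perfect normal subgroup, then the conditions of Theorem \ref{thm:link} make $N$ finitely generated, so they are equivalent to fiberedness. Likewise, if $M$ is a handlebody, then Theorem \ref{thm:limit} (4) says that $i_+$ is an isomorphism on $\pi_1$, so $M$ is a product. Thus the Magnus matrices alone detect fiberedness among homologically fibered knots with a free minimal genus Seifert surface.
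\end{remark}

\section{Examples from satellites of fibered knots}\label{sec:example}

In this section, we show that the preceding results are sharp. We use the infection construction familiar from \cite{cochran}, which extends the knotted band construction of \cite[Example 3.10]{gs}.

\begin{proposition}\label{prop:example}
Let $g\ge1$.
\begin{itemize}
\item[$(1)$] For each $k\ge1$, there is a homologically fibered knot of genus $g$ with a homology cylinder $M$ such that $\tau_{k-1}(M)$ is trivial, $\tau_k(M)$ is non-trivial, and $r_{k+1}(M)$ is integral.
\item[$(2)$] There is a homologically fibered knot of genus $g$ which is solvably fibered but not fibered.
\end{itemize}
\end{proposition}

\begin{proof}
Take a fibered knot of genus $g$ with fiber $R$ and complementary product $M'$, and identify $\pi_1(M')$ with $F$ by $i_+$. Choose a simple closed curve $\eta$ in the interior of $M'$ representing an element of $F^{(k-1)}\setminus F^{(k)}$. By changing self-crossings of $\eta$ in a diagram of its union with a spine of $R$, we make $\eta$ unknotted in $S^3$.

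Let $M_0$ be the exterior of $\eta$ in $M'$. For a knot $C$, put $M=M_0\cup E(C)$, gluing the meridian and longitude of $C$ to the longitude and meridian of $\eta$, respectively. The ambient manifold is again $S^3$, and $R$ now spans a knot $K$ with complementary sutured manifold $M$. The standard map from $E(C)$ to a solid torus gives $f:M\to M'$, the identity on $M_0$. Let $A_C$ be the Alexander module of $C$. Applying excision to the mapping cone of $f$, we find for each torsion-free quotient $\Gamma$ of $F$ that
\begin{equation}\label{eq:infection}
H_1(M,R_+;\Z\Gamma)\cong\begin{cases}0&\text{if }\eta=1\text{ in }\Gamma,\\ A_C\otimes_{\Z[\eta^{\pm1}]}\Z\Gamma&\text{otherwise,}\end{cases}
\end{equation}
and that the other relative groups vanish. In particular $M$ is a homology cylinder. So $K$ is homologically fibered by \cite[Proposition 3.2]{gs}, and $R$ has minimal genus.

(1) Let $C$ be the trefoil. By \eqref{eq:infection}, Theorem \ref{thm:level} and induction on $l$, the map $f$ identifies $G_l=G/G^{(l)}$ with $F/F^{(l)}$ for $l\le k$. The same two facts show that $\tau_{k-1}(M)$ is trivial and $\tau_k(M)$ is not.

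The meridian of $C$ lies in $G^{(k-1)}\setminus G^{(k)}$, so the whole group of $C$ maps into $G^{(k-1)}$. The longitude of $C$ lies in the second derived subgroup of that group, so it dies in $\Gamma=G_{k+1}$. Hence $\pi_1(M_0)\to\Gamma$ extends over $\pi_1(M')$, and $\eta$ has non-trivial image. A tubular neighborhood of $\eta$ and its boundary are then $\K_\Gamma$-acyclic, so $H_1(M_0,p;\K_\Gamma)\cong H_1(M',p;\K_\Gamma)$. The relations \eqref{eq:magnus} for the product $M'$ have coefficients in $\Z\Gamma$. They hold in $M_0$, and therefore in $M$. Thus $r_{k+1}(M)$ is integral.

(2) Let $C$ be a non-trivial knot with $A_C=0$. By \eqref{eq:infection} with $\Gamma=F$, the kernel of $f_*$ is perfect. So $K$ is solvably fibered, by Theorem \ref{thm:limit} and Corollary \ref{cor:converse}. A loop on $\partial E(C)$ which is null-homotopic in $M_0$ is a multiple of the meridian of $\eta$, since $\eta$ has infinite order in $F$. It is then trivial, as linking with $\eta$ shows. Hence this torus is incompressible on both sides, and $\pi_1(M)$ contains $\Z^2$. So $M$ is not a product and $K$ is not fibered.
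\end{proof}

\begin{example}
The assumption $n=1$ in Theorem \ref{thm:magnus} (2) is needed. Let $R$ be an annulus with one full twist, tied into a knot $C$. Then $M=E(C)$ is a homology cylinder over $\Sigma_{0,2}$. The generator of $F$ is a boundary loop, so every Magnus matrix equals $1$. On the other hand, $\tau_1(M)$ is the Alexander polynomial of $C$.
\end{example}

\section{Applications to free groups}\label{sec:free}

In this section, $F$ is any free group of finite rank, with basis $\{\gamma_l\}$. Duan \cite{duan} showed that the universal $L^2$-torsion of a homomorphism between such groups is the class of its Fox Jacobian, and conjectured that it detects isomorphisms. The following proves this conjecture.

\begin{corollary}
Let $\psi:F'\to F$ be a homomorphism of free groups of finite rank. Suppose that its Fox Jacobian $J$ is invertible over Linnell's skew field $\D_F$ and is trivial in $K_1(\D_F)/\pm F$. Then $\psi$ is an isomorphism.
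\end{corollary}

\begin{proof}
Form the skew field $\D\subset\U$ from the chain $(F^{(j)})$. By the approximation theorem of \cite{dlmsy}, the rank over $\D_F$ of a matrix over $\Q F$ is the limit of its ranks over $\K_{F/F^{(j)}}$, which is its rank over $\D$. A skew field generated by a ring is determined by these ranks (Cohn \cite[Chapter 4]{cohn}), so $\D_F\cong\D$. As in the proof of Theorem \ref{thm:det}, $J$ has trivial torsion over $F/F^{(j)}$ for almost all $j$. These groups are RFRS by (M) and Lemma \ref{lem:rfrs} (2). By Theorem \ref{thm:det} (2) and Corollary \ref{cor:lift} (1), $J$ is invertible over $\Z F$. The fundamental formula of Fox calculus and (I) now show that $\psi$ is onto. Since $J$ is square, the ranks agree and $\psi$ is an isomorphism.
\end{proof}

Arzhantseva, de la Harpe and Kahrobaei \cite[Section 7]{ahk} asked whether a homomorphism from $F$ to a non-free residually solvable group can induce isomorphisms on all quotients of the derived series. For finitely generated groups it cannot.

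\begin{corollary}
Let $G$ be a finitely generated residually solvable group. If $\psi:F\to G$ induces isomorphisms $F/F^{(j)}\cong G/G^{(j)}$ for all $j$, then $\psi$ is an isomorphism.
\end{corollary}

\begin{proof}
The map $\psi$ is injective, and $(G^{(j)})$ is a chain. Through $G/G^{(j+1)}\cong F/F^{(j+1)}$, the Fox derivatives give crossed homomorphisms $d_l^j:G\to\Z[G/G^{(j)}]$ with
\[x-1=\sum_ld_l^j(x)\,(\psi(\gamma_l)-1).\]
Let $y_1,\dots,y_s$ generate $G$, and write $y_i=\psi(w_i)c_i$, where $c_i$ is a product of commutators of words in the generators. Applying $d_l^j$ gives a linear system for the vector $(d_l^j(y_i))_i$. Its coefficients come from $\Z G$ and do not depend on $j$, and its matrix has augmentation $I$. By (S), this matrix is invertible over $\U$, hence over $\D$. So each sequence $(d_l^j(y_i))_j$ represents an element of $\D$, which lies in $\Z G$ by Proposition \ref{prop:key}. The displayed identity for $x=y_i$ then holds in $\Z G$, and $y_i\in\psi(F)$ by (I).
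\end{proof}

\end{document}
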